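\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\vk{\varkappa}
\def\R{\mathbb{R}}
\def\U{\mathcal U}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\F{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title{Coexistence of many competing species in global minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study global minimizers of variational systems of $k$ competing species under Dirichlet conditions. For the model of Conti and Felli we find the optimal relation between density scales and competition rate which ensures survival of all species, and we show that at most two different species survive in the segregated limit. If the depths of the potentials are also graded, any number of species coexist, uniformly in the competition rate, on every domain where Hopf's lemma fails. On smooth domains coexistence is governed by the Cheeger problem. In balls and spherical shells it never occurs in the segregated limit.
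\end{abstract}

\maketitle

\section{Introduction}

Consider $k\ge2$ populations with densities $u_i$ and internal potentials $F_i$, living in a bounded domain $\Omega\subset\R^N$, $N\ge2$, with hostile boundary. Their free energy is
\[
\E(U)=\sum_{i=1}^kJ_i(u_i),\qquad J_i(u)=\int_\Omega\Big(\frac12|\nabla u|^2-F_i(u)\Big)dx .
\]
The \emph{optimal partition problem} consists in minimizing $\E$ on
\[
\U=\big\{U=(u_1,\dots,u_k)\in[H^1_0(\Omega)]^k:\ u_i\ge0,\ u_iu_j=0\text{ a.e. for }i\ne j\big\}.
\]
It describes the least energy solutions of competitive systems such as
\begin{equation}\label{system}
-\Delta u_i=F_i'(u_i)-2\vk\,u_i\sum_{j\ne i}u_j^2\quad\text{in }\Omega
\end{equation}
in the limit $\vk\to\infty$, see \cite{CTV}. We call $U$ a \emph{coexistence state} if none of its $k$ components vanishes identically, and we ask when global minimizers are coexistence states.

Solutions and local minimizers with $k$ nontrivial components exist on dumbbell-like domains \cite{CF08,CF09}, and coexistence can also be forced by a heterogeneous environment \cite{KW}. Global minimizers in a homogeneous environment were studied by Conti and Felli \cite{CF}. They proved that identical species cannot coexist in the partition problem, and asked whether different internal laws can prevent extinction. For potentials acting at small density scales $\eps_2,\dots,\eps_k$, they showed that all species survive in \eqref{system} if $\eps_i\lesssim\vk^{-1/2}$. Using an idea of Sweers \cite{Sw}, they also showed that, on certain domains contained in a narrow cone, at least two species survive in the partition problem; for $k=2$ this holds uniformly in $\vk$. We know of no later improvement of these results.

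One would like to have coexistence of all $k$ species, uniformly in $\vk$ and on every domain, for suitably different potentials. This is false, no matter how the potentials are chosen.

\begin{theorem}\label{th:ball}
Let $\Omega$ be a ball or a spherical shell. Let $F_1,\dots,F_k$ be continuous and bounded above on $[0,\infty)$, with $F_i(0)=0$. Then a global minimizer of $\E$ on $\U$ has at most one nonzero component.
\end{theorem}

For $k=2$ and smooth data, this is essentially the known fact that scalar minimizers do not change sign on such domains, see \cite{Sw,AP}. Our proof uses a different argument, which applies to every $k$.

The rest of the paper determines how much of the desired statement is true. We first treat the model of \cite{CF}. On every bounded domain, the condition $\eps_i\lesssim\vk^{-1/2}$ can be relaxed to $\eps_i\lesssim\vk^{-1/4}$, and the exponent $1/4$ is optimal (Theorem \ref{th:rate}). The gain comes from inserting the missing species along the boundary rather than in the interior. Nucleation at a wall is a familiar effect in one-dimensional models of condensate mixtures \cite{VI}. In the partition problem, ``at least two species'' turns out to mean ``exactly two'' when the scales are distinct (Theorem \ref{th:two}).

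To go beyond two species we let the depths of the potentials vary too. Then all $k$ species coexist, for every $\vk\in[0,\infty]$, on any domain where Hopf's lemma fails, for instance on any convex domain that is not $C^1$. Among Lipschitz domains, this condition is necessary for the survival of arbitrarily weak species (Theorem \ref{th:uniform}). Finally, a smooth domain supports any number of segregated species if it is not a Cheeger set of itself. For smooth convex domains and large growth rates this criterion is sharp, apart from one equality case (Theorem \ref{th:cheeger}).

In summary, differentiated dynamics can sustain arbitrarily many strongly competing species, provided the habitat has a part which the dominant species exploits poorly.

\section{Assumptions and main results}

Throughout, $\Omega$ is bounded, open and connected, and $d(x)=\dist(x,\partial\Omega)$. Functions in $H^1_0(\Omega)$ are extended by zero. Sets such as $\{w=0\}$ are understood as subsets of $\Omega$.

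\medskip\noindent{\bf Assumptions on $F_i$.} As in \cite{CF}, let $g\in C^0(\R)$ and $\beta>0$ satisfy
\begin{itemize}
\item[(F)] $g=0$ on $(-\infty,0]$, $g'_+(0)=1$, $g\ge0$ on $(0,\beta)$, and $g<0$ on $(\beta,\infty)$.
\end{itemize}
Put $G(s)=\int_0^sg$ and $\alpha=G(\beta)=\max G>0$, and fix $\Gamma$ with $G(s)\le\Gamma s^2$. We take
\begin{equation}\label{Fi}
F_i(s)=\lambda a_i\,G(s/\eps_i),\qquad \lambda>0,\quad a_i>0,\quad \eps_i\in(0,1],\quad a_1=\eps_1=1 .
\end{equation}
We call the $a_i$ \emph{weights} and the $\eps_i$ \emph{scales}. The model of \cite{CF} is the case $a_2=\dots=a_k=1/k$, with our $\eps_i$ equal to their $\eps_i/\sqrt k$.

Write $J^\lambda=J_1$ and $m^\lambda=\min_{H^1_0(\Omega)}J^\lambda$. Then $m^\lambda<0$ if $\lambda$ exceeds the first Dirichlet eigenvalue, and $m^\lambda/\lambda\to-\alpha|\Omega|$ as $\lambda\to\infty$ by \cite[Lemma 3.1]{CF}. Hence, for each $b<1$, the condition
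\begin{equation}\label{L}
m^\lambda<-b\,\lambda\alpha|\Omega|
\end{equation}
holds for all large $\lambda$.

\medskip\noindent{\bf Assumptions on $H$.} The interaction $H\in C^1(\R^k)$ satisfies
\begin{itemize}
\item[(H)] $s_i\,\partial_iH(s)\ge0$ for all $i$ and $s$; for $s\in[0,\infty)^k$, $H(s)=0$ if and only if at most one $s_i$ is nonzero.
\end{itemize}
This follows from (H1)--(H3) of \cite{CF}. System \eqref{system} corresponds to
\begin{equation}\label{LV}
H(s)=\sum_{i<j}s_i^2s_j^2 .
\end{equation}
For $0\le\vk<\infty$ we set $I_\vk(U)=\E(U)+\vk\int_\Omega H(U)$ on $[H^1_0(\Omega)]^k$, and we let $I_\infty$ be the restriction of $\E$ to $\U$. Minimizers are always global; they exist by Lemma \ref{l:basic}.

\begin{theorem}\label{th:rate}
Assume $b=a_2+\dots+a_k<1$, and put $\bar\eps=\max_{i\ge2}\eps_i$.
\begin{itemize}
\item[(i)] If \eqref{L} holds, there are $c,C>0$, independent of $\vk$ and of the scales, such that every minimizer of $I_\vk$ is a coexistence state whenever
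\[
\bar\eps\le c\quad\text{and}\quad\vk\,H(C\bar\eps,\dots,C\bar\eps)\le c .
\]
For \eqref{LV} it is thus enough that $\bar\eps\le c'(1+\vk)^{-1/4}$.
\item[(ii)] Let $\Omega$ be of class $C^2$ and let $H$ be given by \eqref{LV}. For every large $\lambda$ there is $C>0$ with the following property. If $\vk\in(0,\infty]$ and $\vk\eps_i^4\ge C$ for all $i\ge2$, then $u_2\equiv\dots\equiv u_k\equiv0$ for every minimizer of $I_\vk$.
\end{itemize}
\end{theorem}

Part (i) improves \cite[Theorem 2.1 and Remark 2.2]{CF}. By (ii), a threshold independent of $\vk$ requires some hypothesis on $\Omega$.

\medskip\noindent{\bf Description of the domain.} Let $v\in H^1_0(\Omega)$ solve $-\Delta v=1$. We consider the failure of Hopf's lemma, in the form
\begin{itemize}
\item[(D)] $\inf_\Omega v/d=0$.
\end{itemize}
We say that $x_0\in\partial\Omega$ is a \emph{convex corner} if, near $x_0$, the set $\Omega$ contains an open cone with vertex $x_0$ and is contained in a wedge of opening less than $\pi$ whose edge passes through $x_0$. A convex corner implies (D), see Section \ref{s:uniform}. Convex domains that are not $C^1$ have one, and so do the domains of \cite[Theorems 2.3 and 2.4]{CF}.

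\begin{theorem}\label{th:uniform}
{\rm(i)} Assume {\rm(D)} and
\begin{equation}\label{graded}
a_i>a_{i+1}+\dots+a_k\qquad(1\le i<k),
\end{equation}
and let \eqref{L} hold with $b=a_2+\dots+a_k$. There is a function $\Theta$ on $(0,1]$, with $0<\Theta(t)<t$, such that if
\[
\eps_i\le\Theta(\eps_{i-1})\qquad(2\le i\le k),
\]
then for every $\vk\in[0,\infty]$ every minimizer of $I_\vk$ is a coexistence state. For $\vk=\infty$ alone, it suffices that $a_1>\dots>a_k$ and that \eqref{L} holds with $b=a_2$. If $\Omega$ has a convex corner, one can take $\Theta(t)=ct$.

{\rm(ii)} Conversely, let $\Omega$ be a Lipschitz domain violating {\rm(D)}, and let $m^\lambda<0$. There is $a_*>0$ such that, if $a_2,\dots,a_k\le a_*$, then $u_2\equiv\dots\equiv u_k\equiv0$ for every minimizer of $I_\infty$, whatever the scales.
\end{theorem}

Together with Lemma \ref{l:basic}(iii), the case $k=2$, $a_2=1/2$ contains \cite[Theorem 2.4]{CF}. The next result shows that, for decreasing scales, the condition $a_1>\dots>a_k$ is necessary when $\vk=\infty$. It also completes \cite[Theorem 2.3]{CF}.

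\begin{theorem}\label{th:two}
Let $U$ be a minimizer of $I_\infty$.
\begin{itemize}
\item[(i)] If $a_i\ge a_j$, $\eps_i\le\eps_j$ and $(a_i,\eps_i)\ne(a_j,\eps_j)$, then $u_j\equiv0$.
\item[(ii)] Let $a_2=\dots=a_k=b<1$ and $\underline\eps=\min_{i\ge2}\eps_i$. Then $u_j\equiv0$ for all $j\ge2$ with $\eps_j>\underline\eps$. If {\rm(D)} and \eqref{L} hold and $\underline\eps$ is small enough, then $u_1\not\equiv0$ and $u_i\not\equiv0$ for some $i\ge2$. In particular, exactly two species then survive if the scales are distinct.
\end{itemize}
\end{theorem}

Smooth domains violate (D), so there the weights cannot be prescribed freely. Let $P$ denote the perimeter in $\R^N$, and set $h_\Omega=P(\Omega)/|\Omega|$. Let $\mathcal H_\Omega$ be the maximum on $\partial\Omega$ of the sum of the principal curvatures, with the sign that makes it positive for balls.

\begin{theorem}\label{th:cheeger}
Let $\Omega$ be of class $C^2$ and $k\ge2$.
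\begin{itemize}
\item[(i)] Suppose that $P(E)<h_\Omega|E|$ for some $E\subset\Omega$. Then there are scales such that, for every large $\lambda$ and suitable weights, every minimizer of $I_\vk$ is a coexistence state for $\vk=\infty$ and for all large $\vk$.
\item[(ii)] Suppose that $P(E)>h_\Omega|E|$ for all $E\subset\Omega$ with $0<|E|<|\Omega|$, and that $\mathcal H_\Omega<h_\Omega$. Then for every large $\lambda$, and for all weights and scales, every minimizer of $I_\infty$ has exactly one nonzero component.
\end{itemize}
\end{theorem}

\begin{remark}
a) A convex $C^2$ domain minimizes $P(E)/|E|$ among its subsets if and only if $\mathcal H_\Omega\le h_\Omega$ \cite{ACC}, and the minimizing subset of a convex body is unique \cite{AC}. So for convex $C^2$ domains, (i) applies when $\mathcal H_\Omega>h_\Omega$ and (ii) applies when $\mathcal H_\Omega<h_\Omega$.

b) We do not settle the borderline domains covered by neither (i) nor (ii); in the convex case these are the ones with $\mathcal H_\Omega=h_\Omega$. Part (ii) also says nothing about moderate values of $\lambda$.
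\end{remark}

\section{Preliminary results}

Let $M=\lambda\max_ia_i\max_{[0,\beta]}g$.

\begin{lemma}\label{l:basic}
For each $\vk\in[0,\infty]$ the functional $I_\vk$ has minimizers, and every minimizer $U$ satisfies:
\begin{itemize}
\item[(i)] $0\le u_i\le\beta\eps_i$ and $-\Delta u_i\le M/\eps_i$ weakly in $\Omega$; hence $u_i\le Mv/\eps_i$.
\item[(ii)] $J^\lambda(u_1)\le m^\lambda+b\lambda\alpha|\Omega|$ with $b=\sum_{i\ge2}a_i$. If $\vk=\infty$ one can take $b=\max_{i\ge2}a_i$. Thus \eqref{L} gives $u_1\not\equiv0$.
\end{itemize}
{\rm(iii)} As $\vk\to\infty$, minimizers of $I_\vk$ converge strongly in $H^1_0$, up to subsequences, to minimizers of $I_\infty$.
\end{lemma}

\begin{proof}
By (H), moving a coordinate towards zero does not increase $H$. So replacing $u_i$ by $\min\{u_i^+,\beta\eps_i\}$ lowers the energy, strictly unless $u_i$ is unchanged. This gives the pointwise bounds and, by the direct method, existence. For $0\le\varphi\in H^1_0(\Omega)$, replacing $u_i$ by $(u_i-t\varphi)^+$ gives
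\[
0\le\int_{\{u_i>t\varphi\}}\Big(-t\nabla u_i\cdot\nabla\varphi+\frac{t^2}2|\nabla\varphi|^2\Big)+\frac{tM}{\eps_i}\int_\Omega\varphi .
\]
Dividing by $t$ and letting $t\downarrow0$ proves (i). Part (ii) follows from $I_\vk(U)\le m^\lambda$ and $F_i\le\lambda\alpha a_i$.

For (iii), minimizers $U^\vk$ are bounded in $H^1_0$, and $\vk\int H(U^\vk)$ is bounded. So a weak limit $U$ lies in $\U$, and along the subsequence
\[
\E(U)\le\liminf\E(U^\vk)\le\limsup\E(U^\vk)\le\min I_\infty .
\]
Equality holds throughout, which forces strong convergence.
\end{proof}

In the rest of this section $w$ denotes a function in $H^1_0(\Omega)$ with $0\le w\le\beta$. The next two lemmas bound from below the cost for the first species of giving up territory.

\begin{lemma}\label{l:hardy}
Let $\Omega$ be Lipschitz, $\inf_\Omega v/d>0$ and $m^\lambda<0$. Then there is $c_*>0$ such that $J^\lambda(w)-m^\lambda\ge c_*|\{w=0\}|$ for all $w$.
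\end{lemma}

\begin{proof}
Suppose that $J^\lambda(w_n)-m^\lambda<\frac1n|\{w_n=0\}|$. A subsequence converges a.e. to a minimizer $u$ of $J^\lambda$, which is nontrivial and superharmonic, hence positive. Put $A_n(\eta)=|\{w_n<\eta v\}|$. Since $\limsup_nA_n(\eta_0)\le|\{u\le\eta_0v\}|$, we can make $A_n(\eta_0)$ as small as we wish by taking $\eta_0$ small and then $n$ large. We also require $\eta_0v\le\beta$.

For $\eta\in[\eta_0/2,\eta_0]$ let $\phi=(\eta v-w_n)^+$. As $G$ is nondecreasing on $[0,\beta]$,
\[
J^\lambda(w_n)-m^\lambda\ge J^\lambda(w_n)-J^\lambda(w_n+\phi)\ge\tfrac12\|\nabla\phi\|_2^2-\eta\int\phi .
\]
Hardy's inequality $\int\phi^2/d^2\le C\int|\nabla\phi|^2$ holds on Lipschitz domains \cite{Ne}. With $v\ge cd$ it gives
\[
\|\nabla\phi\|_2^2\ge c\eta^2|\{w_n=0\}|,\qquad\|\nabla\phi\|_2^2\ge c(\eta-\eta')^2A_n(\eta')\quad(0<\eta'<\eta).
\]
For large $n$, the first bound and the choice of $w_n$ force $\frac14\|\nabla\phi\|_2^2\le\eta\int\phi$ for every $\eta\in[\eta_0/2,\eta_0]$. By the Faber--Krahn inequality, $\int\phi\le CA_n(\eta)^{\frac12+\frac1N}\|\nabla\phi\|_2$. Therefore
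\[
A_n(\eta')\le C\eta_0^2(\eta-\eta')^{-2}A_n(\eta)^{1+2/N},
\]
with $C$ independent of $\eta_0$ and $n$. Thus $x_j=A_n\big(\eta_0(1+2^{-j})/2\big)$ satisfies $x_{j+1}\le C4^jx_j^{1+2/N}$. Since $x_0$ is small, De Giorgi's iteration yields $x_j\to0$. Hence $|\{w_n=0\}|=0$, contradicting the choice of $w_n$.
\end{proof}

For large $\lambda$ we need the sharp constant. For $s\in[0,\beta]$ set
\[
W(s)=\alpha-G(s),\qquad\Phi(s)=\int_0^s\sqrt{2W},\qquad\sigma=\Phi(\beta).
\]
Note that $W$ is nonincreasing, and that $W(s)=0$ exactly when $\Phi(s)=\sigma$. The following calibration argument is modelled on the Modica--Mortola inequality.

\begin{lemma}\label{l:cal}
Fix $\delta,L>0$ and $L\sigma<\mu_1<\mu_2$. For every large $\lambda$ there is $\psi\in H^1_0(\Omega)$, with $0<\psi\le\beta$ in $\Omega$ and
\begin{equation}\label{psi}
\sqrt\lambda\,W(\psi)\ge\mu_1-L\sigma,
\end{equation}
which has the following property. Let $X$ be a vector field with $|X|\le1$, $\dv X\in L^\infty(\Omega)$ and $X=\nabla d$ on $\{d<\delta\}$. Then there is $\eta>0$ such that
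\[
J^\lambda(w)-m^\lambda\ge(\lambda\alpha-\mu_2\sqrt\lambda)\,|\{w<\eta d\}|
\]
for every $w$ such that $-\dv X\le L$ a.e. on $\{w<\psi\}$.
\end{lemma}

\begin{proof}
For $\mu\in(\mu_1,\mu_2)$ let $q(s)=\lambda W(s)+\sqrt\lambda(L\Phi(s)-\mu)$. For large $\lambda$ we have $q(0)>0>q(\beta)$; let $s_*$ be the first zero of $q$. Put $p=\sqrt{2q}$ on $[0,s_*]$ and $p=0$ beyond, and let $Q(s)=\int_0^sp$. Note that $p\le\sqrt\lambda\,\Phi'$. By Fubini's theorem, $\ell=\int_0^{s_*}ds/p$ satisfies
\[
\int_{\mu_1}^{\mu_2}\ell\,d\mu\le\beta\sqrt{2(\mu_2-\mu_1)}\;\lambda^{-1/4}.
\]
So for large $\lambda$ we can fix $\mu$ with $\ell<\delta$. Let $y$ solve $y'=p(y)$, $y(0)=0$, with $y=s_*$ on $[\ell,\infty)$, and put $\psi=y(d)$. Then \eqref{psi} follows from $q(\psi)\ge0$. Moreover
\[
\tfrac12|\nabla\psi|^2+\tfrac12p(\psi)^2=X\cdot\nabla Q(\psi),\qquad
\mathcal R:=\tfrac12|\nabla w|^2+\tfrac12p(w)^2-X\cdot\nabla Q(w)\ge0 .
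\]
Let $A=\{w<\psi\}$ and $Z=(Q(\psi)-Q(w))^+\in H^1_0(\Omega)$. Since $\lambda W=\frac12p^2+\sqrt\lambda(\mu-L\Phi)$ on $[0,s_*]$,
\[
J^\lambda(w)-J^\lambda(\max\{w,\psi\})=\int_A\mathcal R+\int_AZ\dv X+L\sqrt\lambda\int_A\big(\Phi(\psi)-\Phi(w)\big).
\]
On $A$ we have $Z\le\sqrt\lambda(\Phi(\psi)-\Phi(w))$. Hence $J^\lambda(w)-m^\lambda\ge\int_A\mathcal R$.

For small $\eta'>0$ we have $Q(\psi)>\eta'd$, so $S=\{Q(w)<\eta'd\}\subset A$. Integrating by parts against $(\eta'd-Q(w))^+\in H^1_0(\Omega)$ gives
\[
\int_SX\cdot\nabla Q(w)\le\eta'\big(1+\|\dv X\|_\infty\max d\big)|S| .
\]
As $\eta'\to0$, $\frac12p(w)^2\to q(0)$ uniformly on $S$, and $q(0)>\lambda\alpha-\mu_2\sqrt\lambda$. So $\int_S\mathcal R\ge(\lambda\alpha-\mu_2\sqrt\lambda)|S|$ for some $\eta'$ independent of $w$. Finally, $S\supset\{w<\eta d\}$ with $\eta=\eta'/\max p$.
\end{proof}

If $\Omega$ is $C^2$ and $\delta$ is small, an admissible field in $C^1(\overline\Omega)$ is
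\begin{equation}\label{X0}
X_0=\xi(d)\nabla d,
\end{equation}
where $\xi$ is smooth, $\xi=1$ on $[0,\delta]$, $0\le\xi<1$ on $(\delta,\infty)$, and $\xi=0$ on $[2\delta,\infty)$.

Next we record a version of the sharp interface estimates of \cite{Mo}. Define
\[
\K^\lambda(w)=\frac1{\sqrt\lambda}\int_{\{w>0\}}\Big(\frac12|\nabla w|^2+\lambda W(w)\Big),
\]
so that $J^\lambda(w)=\sqrt\lambda\,\K^\lambda(w)-\lambda\alpha|\{w>0\}|$.

\begin{lemma}\label{l:mm}
{\rm(i)} Let $\lambda_n\to\infty$ and $\K^{\lambda_n}(w_n)\le C$. Along a subsequence, $\chi_{\{w_n>0\}}\to\chi_E$ and $\Phi(w_n)\to\sigma\chi_E$ in $L^1$, where $\sigma P(E)\le\liminf\K^{\lambda_n}(w_n)$.

{\rm(ii)} If $E\subset\Omega$ is open and of class $C^2$, there are $w_\lambda$ with $\{w_\lambda>0\}=E$ and $\K^\lambda(w_\lambda)\to\sigma P(E)$ as $\lambda\to\infty$.

{\rm(iii)} If $\Omega$ is $C^2$, then $m^\lambda/|\Omega|=-\lambda\alpha+(\sigma h_\Omega+o(1))\sqrt\lambda$.
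\end{lemma}

\begin{proof}
We have $\int_{\R^N}|\nabla\Phi(w)|\le\K^\lambda(w)$. Also $\int_{\{w_n>0\}}W(w_n)\to0$, so $\Phi(w_n)-\sigma\chi_{\{w_n>0\}}\to0$ in $L^1$. Now (i) follows from compactness and lower semicontinuity in $BV$.

For (ii), let $y$ solve $y'=\sqrt{2W(y)+\tau^2}$, $y(0)=0$, until it reaches $\beta$, and let it be constant afterwards. Take $w=y(\sqrt\lambda\dist(\cdot,\R^N\setminus E))$. The coarea formula gives $\limsup\K^\lambda(w)\le P(E)\int_0^\beta\sqrt{2W+\tau^2}$. Let $\tau\to0$ diagonally and use (i).

The upper bound in (iii) is (ii) with $E=\Omega$. It shows that minimizers $w$ of $J^\lambda$ satisfy $\K^\lambda(w)+\sqrt\lambda\,\alpha|\{w=0\}|\le C$. So (i) applies with $E=\Omega$ and gives the lower bound.
\end{proof}

The last lemma says that a set of Cheeger type leaves a cusp uncovered. The tangential contact in its proof is well known, see \cite{LP}. Uncovered regions also play a role in multiphase shape optimization \cite{BV}.

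\begin{lemma}\label{l:cusp}
Let $\Omega$ be $C^2$ and $h>0$. Let $E$ minimize $P(E)-h|E|$ among subsets of $\Omega$, with $0<|E|<|\Omega|$, and put $D=\Omega\setminus E$. Then there is $x_0\in\partial\Omega$ such that $|D\cap B_r(x_0)|>0$ for all $r>0$, and $|D\cap B_r(x_0)|=o(r^N)$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\overline\Omega$ be the compact set of points all of whose neighbourhoods meet both $E$ and $D$ in positive measure. It contains $\partial^*E\cap\Omega$, and $p_0=P(E;\Omega)>0$ because $\Omega$ is connected.

Suppose that $\Sigma\subset\Omega$, and take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\Sigma$. For $s$ close to $1$, let $E_s\subset\Omega$ be the image of $E$ under $x\mapsto x+(s-1)\zeta(x)x$. This map dilates $\partial^*E\cap\Omega$ by the factor $s$ and is the identity near $\partial\Omega$. Using $N|E_s|=\int_{\partial^*E_s}x\cdot\nu$, we find a constant $v_0$ such that
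\[
P(E_s)-h|E_s|=s^{N-1}p_0-hs^Nv_0+\text{const}.
\]
If the first derivative vanishes at $s=1$, the second equals $-(N-1)p_0<0$. This contradicts minimality. So there is $x_0\in\Sigma\cap\partial\Omega$.

Let $Y\in C^1_c(\R^N;\R^N)$ extend the outer normal of $\Omega$, with $|Y|\le1$. For bounded $E'$ we have $P(E'\cup\Omega)\ge\int_{E'\cup\Omega}\dv Y\ge P(\Omega)-C|E'\setminus\Omega|$. By submodularity of the perimeter, $P(E'\cap\Omega)\le P(E')+C|E'\setminus\Omega|$. Comparing $E$ with $E'\cap\Omega$ gives
\[
P(E)\le P(E')+(C+h)|E\triangle E'| .
\]
For sets with this property, every sequence of blow-ups at a boundary point has a subsequence converging to a nontrivial perimeter minimizing cone \cite[Theorem 28.6]{Ma}. At $x_0$ such a cone lies in the tangent half-space of $\Omega$. A nontrivial minimizing cone contained in a half-space with its vertex on the boundary is that half-space \cite[Theorem 15.5]{Gi}. Hence $D$ has density zero at $x_0$.
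\end{proof}

\section{Proof of the main results}

Two of the extinction results use the following observation. Let $U$ minimize $I_\infty$, and put $e=\E(U)\le0$ and $\omega_i=\{u_i>0\}$. Then $U$ has at most one nonzero component provided that
\begin{equation}\label{ratio}
J_i(u_i)>e\,|\omega_i|/|\Omega|\qquad\text{whenever }0<|\omega_i|<|\Omega| .
\end{equation}
Indeed, otherwise we could sum \eqref{ratio} over the nonzero components and get $e>e\sum_i|\omega_i|/|\Omega|\ge e$.

\subsection{Proof of Theorem \ref{th:ball}}
Let the radii of $\Omega$ be $0\le R_0<R$, with $R_0=0$ for the ball. Fix $i$ and write $F=F_i$. Let $m\ge e$ be the infimum of $J_i$ on nonnegative functions in $H^1_0(\Omega)$.

Let $y$ be positive and locally absolutely continuous on $T=(r_1,r_2)\subset(R_0,R)$. Assume that $y$ vanishes at $r_2$, and also at $r_1$ if $r_1>0$, and that its mean energy
\[
\bar e(y)=\int_T\Big(\frac12y'^2-F(y)\Big)r^{N-1}dr\Big/\int_Tr^{N-1}dr
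\]
is finite. We claim that $\bar e(y)\ge m/|\Omega|$, with strict inequality unless $T=(R_0,R)$.

If $T=(R_0,R)$, then $y(|x|)\in H^1_0(\Omega)$ and the claim is clear. If $r_2<R$, dilate by $R/r_2$. This preserves the mean of $F(y)$ and strictly lowers the mean of $y'^2$. It remains to treat $r_2=R$, $r_1>R_0$. Let $r_*$ maximize $F(y)$ on $\overline T$, with maximum $F_*$. Translate $y|_{[r_1,r_*]}$ to the left by $r_1-R_0$, and fill the gap with the constant $y(r_*)$. The integral of $(\frac12y'^2+F_*-F(y))r^{N-1}$ is positive and does not increase, since the integrand is nonnegative and the weight is increasing. The volume increases strictly. So $\bar e$ decreases strictly, and the claim follows.

For a.e. $\theta\in\mathbb S^{N-1}$, apply the claim to each component of $\{r:u_i(r\theta)>0\}$. Summing and integrating in $\theta$,
\[
J_i(u_i)\ge\frac12\int_\Omega|\nabla_{\rm tan}u_i|^2+m\frac{|\omega_i|}{|\Omega|}\ge m\frac{|\omega_i|}{|\Omega|}.
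\]
Equality throughout forces $u_i$ to be radial, and either zero or positive a.e. This proves \eqref{ratio}. \qed

\subsection{Proof of Theorem \ref{th:rate}}\mbox{}

\step{Coexistence.} Let $U$ be a minimizer. All constants below are independent of $U$, $\vk$ and the scales. By Lemma \ref{l:basic}(ii) and \eqref{L}, $\int G(u_1)\ge c$. Hence there are $t_0,c_0>0$ with $|\{u_1>t_0\}|\ge c_0$. Testing $-\Delta u_1\le M$ with $\min\{(u_1-s)^+,\delta\}$ gives
\begin{equation}\label{layer}
\int_{\{s<u_1<s+\delta\}}|\nabla u_1|^2\le M|\Omega|\,\delta\qquad(s,\delta>0).
\end{equation}
Let $0<t\le t_0/3$. By the coarea formula and the isoperimetric inequality, $\int_{\{2t<u_1<3t\}}|\nabla u_1|\ge ct$. By \eqref{layer} and the Cauchy--Schwarz inequality,
\[
|\{2t\le u_1\le3t\}|\ge c_1t .
\]

Put $T_0=[2t,3t]$, and obtain $T_{n+1}$ by extending $T_n$ by $2^{-n-1}t$ on each side. Then $T_n\subset[t,4t]$. Let $V_n=|\{u_1\in T_n\}|$. Since $V_n\le|\Omega|$, there is a first $n$ with $V_{n+1}\le2V_n$, and for this $n$ we have $V_n\ge c_12^nt$. Let $\phi$ be the trapezoidal function equal to $1$ on $T_n$ and to $0$ outside $T_{n+1}$. By \eqref{layer},
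\[
\int|\nabla\phi(u_1)|^2\le4M|\Omega|\,2^n/t\le C_1V_n/t^2 .
\]

We already know that $u_1\not\equiv0$. Suppose that $u_i\equiv0$ for some $i\ge2$, and replace $u_i$ by $\beta\eps_i\phi(u_1)$. If $\beta\bar\eps\le4t$, all components are at most $4t$ on $\{u_1\in T_{n+1}\}$. So $I_\vk$ changes by at most
\[
V_n\Big(\frac{C_1\beta^2\bar\eps^2}{2t^2}-\lambda\alpha a_i+2\vk H(4t,\dots,4t)\Big).
\]
Take $t=K\bar\eps$, where $K\ge\beta$ is so large that the first term is below $\frac12\lambda\alpha\min_ja_j$. The change is then negative if $3K\bar\eps\le t_0$ and $4\vk H(4K\bar\eps,\dots,4K\bar\eps)\le\lambda\alpha\min_ja_j$. This contradicts minimality and proves (i).

\step{Extinction.} Apply Lemma \ref{l:cal} with $X=X_0$ and $L=\|\dv X_0\|_\infty$. For large $\lambda$ we obtain $\eta>0$ such that every minimizer satisfies
\[
J^\lambda(u_1)\ge m^\lambda+b\lambda\alpha|S|,\qquad S=\{u_1<\eta d\}.
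\]
Let $c_2>0$ be such that $\frac14\int|\nabla u|^2\ge c_2\int u^2/d^2$ on $H^1_0(\Omega)$, and let $\vk<\infty$. If $\vk\eps_i^4$ is large, then on $\Omega\setminus S$
\[
\Big(\frac{c_2}{d^2}+\vk u_1^2\Big)u_i^2\ge2\eta\sqrt{c_2\vk}\;u_i^2\ge\frac{\lambda\Gamma}{\eps_i^2}u_i^2\ge F_i(u_i).
\]
It follows that
\[
J_i(u_i)+\vk\int u_1^2u_i^2\ge\frac14\int|\nabla u_i|^2-\lambda\alpha a_i|S|\qquad(i\ge2).
\]
For $\vk=\infty$ the same holds without the interaction term, because $u_i=0$ outside $S$. Summing, $m^\lambda\ge I_\vk(U)\ge m^\lambda+\frac14\sum_{i\ge2}\int|\nabla u_i|^2$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{th:uniform}}\label{s:uniform}
As in \cite{Sw,CF}, we make room for a missing species where the others are small.

\step{Step 1: choice of balls.} By (D) there are $x_n$ with $v(x_n)=o(r_n)$, where $r_n=d(x_n)/2$. The function $v+|x-x_n|^2/(2N)$ is positive and harmonic in $B_{2r_n}(x_n)$. Harnack's inequality gives
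\begin{equation}\label{soft}
\sup_{B_{r_n}(x_n)}v=o(r_n).
\end{equation}

\step{Step 2: insertion.} Let $b_i=\sum_{j>i}a_j$. If only $\vk=\infty$ is considered, let $b_i=\max_{j>i}a_j$ instead. In both cases $b_k=0$. Since $b_i<a_i$, we can fix $\tau\in(0,\frac12)$ and $\gamma>0$ with
\[
\lambda\alpha\big(a_i(1-2\tau)^N-b_i\big)\ge3\gamma\qquad(2\le i\le k).
\]
Let $U$ be a minimizer, with $\eps_1>\dots>\eps_k$. By Lemma \ref{l:basic}, $u_1\not\equiv0$. Suppose that $u_i\equiv0$ for some $i\ge2$.

Given a ball $B=B_r\subset\Omega$, take a Lipschitz function $\theta$ with values in $[0,\pi/2]$, equal to $0$ on the concentric ball $B_{(1-\tau)r}$ and to $\pi/2$ outside $B$, with $|\nabla\theta|\le\pi/(2\tau r)$. Take a cut-off $\phi$ equal to $1$ on $B_{(1-2\tau)r}$ and to $0$ outside $B_{(1-\tau)r}$, with $|\nabla\phi|\le1/(\tau r)$. Replace $u_j$ by $u_j\sin\theta$ for $j\ne i$, and $u_i$ by $\beta\eps_i\phi$. This does not increase $H(U)$ at any point, and it preserves segregation. The localization identity
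\[
|\nabla(u\sin\theta)|^2+|\nabla(u\cos\theta)|^2=|\nabla u|^2+u^2|\nabla\theta|^2
\]
controls the gradient terms. The species $j>i$ together lose at most $\lambda\alpha b_i|B|$ in the potential terms, and they satisfy $u_j\le\beta\eps_i$. Thus the change in $I_\vk$, divided by $|B|$, is at most
\begin{equation}\label{change}
\sum_{j<i}\Big(\frac2{\tau^2r^2}+\frac{\lambda\Gamma a_j}{\eps_j^2}\Big)\sup_Bu_j^2+\frac{2k\beta^2\eps_i^2}{\tau^2r^2}-3\gamma .
\end{equation}
Put $t=\eps_{i-1}$. For $j<i$ we have $\eps_j\ge t$ and $u_j\le Mv/t$. By \eqref{soft} there is a ball $B$, depending on $t$ but not on $U$ or $\vk$, for which the sum in \eqref{change} is at most $\gamma$. Choose $\Theta(t)<t$ so that the second term is at most $\gamma$ when $\eps_i\le\Theta(t)$. Then \eqref{change} is negative, a contradiction.

\step{Step 3: corners.} Let $0$ be a convex corner. In polar coordinates $(\rho,\varphi)$ in two of the variables, we may assume $\Omega\cap B_{\rho_0}\subset\{|\varphi|<\varphi_0\}$ with $\varphi_0<\pi/2$. Fix $1<\nu<\nu'<\min\{2,\pi/(2\varphi_0)\}$. For large $K$, the function
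\[
z=K\rho^\nu\cos(\nu'\varphi)+|x|^2
\]
satisfies $-\Delta z\ge1$ and $z\ge|x|^2$ in the part of the wedge inside $B_1$. Compare multiples of $z$ with $v(\rho_0x)$ and with $u_j(\rho_0\eps_jx)/\eps_j$, using Lemma \ref{l:basic}(i). This gives
\[
v\le C|x|^\nu\ \text{ in }B_{\rho_0},\qquad u_j\le C\eps_j(|x|/\eps_j)^\nu\ \text{ in }B_{\rho_0\eps_j}.
\]
The first bound and the interior cone imply (D). Now take $B$ inside the interior cone, with radius $r=st$ and at distance at most $Cr$ from $0$. By the second bound, the sum in \eqref{change} is at most $Cs^{2\nu-2}$ for small $s$. So $s$ can be fixed independently of $t$, and $\Theta(t)=ct$ works. This completes the proof of (i).

\step{Step 4: the converse.} Take $a_*<c_*/(\lambda\alpha)$, with $c_*$ from Lemma \ref{l:hardy}. A minimizer of $I_\infty$ satisfies
\[
m^\lambda\ge\E(U)\ge m^\lambda+(c_*-\lambda\alpha a_*)|\{u_1=0\}| .
\]
Hence $u_1>0$ a.e., and all other components vanish. \qed

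\subsection{Proof of Theorem \ref{th:two}}
Let $a_i\ge a_j$ and $\eps_i\le\eps_j$, and replace $(u_i,u_j)$ by $(u_i+\frac{\eps_i}{\eps_j}u_j,\,0)$. The state remains in $\U$, and the energy decreases by
\[
\frac12\Big(1-\frac{\eps_i^2}{\eps_j^2}\Big)\int|\nabla u_j|^2+\lambda(a_i-a_j)\int G(u_j/\eps_j).
\]
Since $G>0$ on $(0,\beta]$, this proves (i) and the first claim of (ii). In (ii), the same operation merges all species $j\ge2$ into one with scale $\underline\eps$. The result is a minimizer of a two-species problem, to which Theorem \ref{th:uniform}(i) applies when $\underline\eps\le\Theta(1)$. \qed

\subsection{Proof of Theorem \ref{th:cheeger}}\mbox{}

\step{Coexistence.} Put $n=k-1$. For pairwise disjoint sets $E_1,\dots,E_n\subset\Omega$, define
\[
\F(E_1,\dots,E_n)=\sum_{i=1}^nt^{i-1}\big(P(E_i)-h_i|E_i|\big),\qquad V_j=\Omega\setminus\bigcup_{i\le j}E_i .
\]

\step{Step 1.} \emph{There are $h_1,\dots,h_n>0$ and $t\in(0,1)$ such that, for every minimizer of $\F$, the sets $E_1,\dots,E_n,V_n$ all have positive measure.}

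The function $h\mapsto\min_{E\subset\Omega}(P(E)-h|E|)$ is concave, and by hypothesis it is negative for $h$ close to $h_\Omega$. Choose a point of differentiability $h_1<h_\Omega$ at which it is negative. All minimizers for $h_1$ have the same volume, and their unions and intersections are again minimizers. So there is a unique minimizer $E$, and $0<|E|<|\Omega|$. Let $D$ and $x_0$ be as in Lemma \ref{l:cusp}; the balls below are centred at $x_0$.

In a minimizer of $\F$, each $E_i$ minimizes $P-h_i|\cdot|$ among its own subsets. Hence $P(E_i)\le h_i|\Omega|$. Also, comparison with $E_i\setminus B_\rho$ shows that $f(\rho)=|E_i\cap B_\rho|$ satisfies $P(E_i\cap B_\rho)\le2f'+h_if$ for a.e. $\rho$. By the isoperimetric inequality, $f'\ge cf^{1-1/N}$ when $\rho h_i$ is small. So there is $c_N>0$ such that
\begin{equation}\label{density}
r\le c_N/h_i\ \text{ and }\ |E_i\cap B_{2r}|<c_Nr^N\quad\Longrightarrow\quad|E_i\cap B_r|=0 .
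\end{equation}

Given $h_1,\dots,h_j$, use Lemma \ref{l:cusp} to choose $r_j\le c_N/\max_{i\le j}h_i$ with $|D\cap B_{2r_j}|<c_Nr_j^N$. Put $\delta_j=\frac12|D\cap B_{r_j}|>0$. If $j<n$, choose $h_{j+1}$ with
\[
h_{j+1}\delta_j\ge1+P(\Omega)+|\Omega|\sum_{i\le j}h_i .
\]

Now let $t\to0$. For minimizers of $\F$, the quantity $P(E_1)-h_1|E_1|$ is within $O(t)$ of its minimum, so $E_1\to E$ in $L^1$. For small $t$, \eqref{density} therefore shows that $E_2,\dots,E_j$ miss $B_{r_j}$. Hence $|V_j|\ge\delta_j$ for all $j\le n$, and $P(V_j)-h_{j+1}|V_j|\le-1$ for $j<n$. If $E_{j+1}$ were null, replacing $(E_{j+1},\dots,E_n)$ by $(V_j,\emptyset,\dots,\emptyset)$ would change $\F$ by at most $-t^j+Ct^{j+1}<0$. This proves Step 1.

By compactness and lower semicontinuity, there is $\gamma>0$ such that
\begin{equation}\label{gap}
\F\ge\min\F+3\gamma\quad\text{whenever one of }E_1,\dots,E_n,V_n\text{ is null.}
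\end{equation}

\step{Step 2.} \emph{There are smooth open sets $\tilde E_1,\dots,\tilde E_n$, with disjoint closures contained in $\Omega$, on which $\F<\min\F+\gamma$.}

Take a minimizer of $\F$, radial mollifiers $\rho_l$, and the sets $\{\rho_l*\chi_{E_i}>s\}$ with $\frac12<s<1$. Their closures are disjoint, because $\sum_i\rho_l*\chi_{E_i}\le1$. They lie in $\Omega$ for large $l$, because $\rho_l*\chi_\Omega\le\frac12+o(1)$ outside $\Omega$. They converge to $E_i$ in $L^1$, and they are smooth for a.e. $s$. The coarea formula gives
\[
\int_0^1\sum_it^{i-1}P(\{\rho_l*\chi_{E_i}>s\})\,ds\le\sum_it^{i-1}P(E_i).
\]
By Fatou's lemma and lower semicontinuity, for a.e. $s$ the lower limit of the integrand equals the right-hand side. This proves Step 2.

\step{Step 3.} Let $\tilde E_k$ be the complement in $\Omega$ of the closures of $\tilde E_1,\dots,\tilde E_n$. Put $\eps_i=t^{i-1}$ for $i\le n$, and choose $\eps_k\in(0,1)$ with $\eps_kP(\tilde E_k)<\gamma$. With $h_k=0$, define
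\[
a_i=1-\frac{\sigma(h_1-\eps_ih_i)}{\alpha\sqrt\lambda},\qquad\lambda_i=\frac{\lambda a_i}{\eps_i^2}.
\]
Then $a_1=1$, and $a_i\to1$ as $\lambda\to\infty$. For $U=(\eps_iw_i)_i\in\U$ with $w_i\le\beta$ we have $J_i(u_i)=\eps_i^2J^{\lambda_i}(w_i)$, and therefore
\[
\frac{\E(U)+\lambda\alpha a_k|\Omega|}{\sqrt\lambda}=\sum_{i=1}^k\eps_i\Big(\sqrt{a_i}\,\K^{\lambda_i}(w_i)-\sigma h_i|\omega_i|\Big)+\sqrt\lambda\,\alpha a_k\Big|\Omega\setminus\bigcup_i\omega_i\Big| .
\]
By Lemma \ref{l:mm}(ii), applied to $\tilde E_1,\dots,\tilde E_k$, the minimum of this expression is below $\sigma(\min\F+2\gamma)$ for large $\lambda$.

Suppose that, along a sequence $\lambda\to\infty$, some minimizer has a vanishing component. By Lemma \ref{l:mm}(i), along a subsequence the sets $\omega_i$ converge to a partition $E_1,\dots,E_k$ of $\Omega$. One of these sets is null, and $\F(E_1,\dots,E_n)\le\min\F+2\gamma$. Since $E_k=V_n$, this contradicts \eqref{gap}. So for large $\lambda$ all minimizers of $I_\infty$ are coexistence states. By Lemma \ref{l:basic}(iii), the same is true of $I_\vk$ for large $\vk$. This proves (i).

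\step{Extinction.} We claim that, for all large $\lambda$,
\begin{equation}\label{claim}
J^\lambda(w)>m^\lambda\frac{|\{w>0\}|}{|\Omega|}\qquad\text{if }0\le w\le\beta\text{ and }0<|\{w>0\}|<|\Omega| .
\end{equation}
This implies (ii). Indeed, for large $\lambda$ we have $e\le m^\lambda<-\frac12\lambda\alpha|\Omega|$, so $U\ne0$. If $a_i\le\frac12$, then \eqref{ratio} follows from $J_i(u_i)\ge-\frac12\lambda\alpha|\omega_i|$. If $a_i>\frac12$, then $\lambda_i=\lambda a_i/\eps_i^2\ge\lambda/2$, and \eqref{ratio} follows from \eqref{claim} at $\lambda_i$, since $\eps_i^2m^{\lambda_i}\ge e$.

Suppose that \eqref{claim} fails for $w=w_n$ along a sequence $\lambda\to\infty$, and put $\Omega_n=\{w_n>0\}$. By Lemma \ref{l:mm}(iii),
\begin{equation}\label{Kn}
\K^\lambda(w_n)\le(\sigma h_\Omega+o(1))|\Omega_n| .
\end{equation}
Fix $\mathcal H_\Omega<L<h_\Omega$ and $L\sigma<\mu_1<\mu_2<\sigma h_\Omega$. Take $\delta$ so small that \eqref{X0} is $C^1$ and $-\Delta d<L$ on the closure of $\{d<\delta\}$. Let $\psi$ be given by Lemma \ref{l:cal}, and put $A_n=\{w_n<\psi\}$.

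\step{Step 4: $|A_n|\to0$.} Fix $s>0$ with $W(s)>0$. By \eqref{Kn}, $|\{0<w_n\le s\}|=o(|\Omega_n|)$. The Sobolev inequality for $\Phi(w_n)$ gives
\[
\Phi(s)\,|\{w_n>s\}|^{1-1/N}\le C\K^\lambda(w_n)\le C|\Omega_n| ,
\]
so $|\Omega_n|\ge c>0$. By Lemma \ref{l:mm}(i), a subsequence of $\Omega_n$ converges to a set $E$ with $|E|>0$ and $P(E)\le h_\Omega|E|$. By hypothesis, $E=\Omega$. In particular $|\{w_n\le s\}|\to0$.

Since $\Phi(\min\{w_n,s\})\to\Phi(s)\chi_\Omega$ in $L^1$, the set $\{0<w_n\le s\}$ contributes at least $\Phi(s)P(\Omega)-o(1)$ to $\K^\lambda(w_n)$. On $A_n$ we have $\sqrt\lambda\,W(w_n)\ge\mu_1-L\sigma$, by \eqref{psi}. So \eqref{Kn} yields
\[
(\mu_1-L\sigma)\limsup|A_n|\le\limsup\sqrt\lambda\int_{\{w_n>s\}}W(w_n)\le(\sigma-\Phi(s))P(\Omega).
\]
Letting $\Phi(s)\uparrow\sigma$ proves Step 4.

\step{Step 5: conclusion.} By continuity there are $\delta'>\delta$ and $L'\in(0,L)$ with $-\dv X_0\le L'$ on $\{d\le\delta'\}$. Take $\zeta\in C_c^\infty(\{d>\delta\})$ with $0\le\zeta\le1$ and $\zeta=1$ on $\{d\ge\delta'\}$. On the support of $\zeta$, $|X_0|$ is bounded away from $1$. Let $Y_n$ be the gradient of the Newtonian potential of $A_n$, normalized by $\dv Y_n=\chi_{A_n}$. Then $\|Y_n\|_\infty\le C|A_n|^{1/N}\to0$. For large $n$, the field
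\[
X_n=X_0+\|\dv X_0\|_\infty\,\zeta\,Y_n
\]
satisfies $|X_n|\le1$, equals $\nabla d$ on $\{d<\delta\}$, and has $-\dv X_n\le L'+o(1)\le L$ on $A_n$. Lemma \ref{l:cal}, the failure of \eqref{claim}, and Lemma \ref{l:mm}(iii) now give
\[
(\lambda\alpha-\mu_2\sqrt\lambda)|\Omega\setminus\Omega_n|\le J^\lambda(w_n)-m^\lambda\le\big(\lambda\alpha-(\sigma h_\Omega+o(1))\sqrt\lambda\big)|\Omega\setminus\Omega_n| .
\]
This is impossible, because $\mu_2<\sigma h_\Omega$ and $|\Omega\setminus\Omega_n|>0$. \qed

\end{document}
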